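# A short proof of compactness in the viscosity method for free boundary minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pigati proved that almost critical immersions for a viscous relaxation of the area converge to a parametrized free boundary stationary varifold with controlled topology. We give a short proof of this theorem, which also shows that the multiplicity is one and that the parametrizations converge strongly. A Jordan curve argument replaces the integrality theorem and the quasiconformal reparametrization. Marking boundedly many points in advance replaces the bubbling analysis.

## 1. Introduction

### 1.1 The theorem

Let $M$ be a closed Riemannian manifold, isometrically embedded in $\mathbb R^Q$. Let $N\subset M$ be a closed embedded submanifold with $1\le\dim N<\dim M$. Let $\Sigma$ be a compact oriented surface, possibly with boundary. As in [P] we take $\Sigma$ connected; otherwise everything applies to each component. For an open subset $\omega$ of a surface, $\partial\omega$ denotes its topological boundary in that surface.

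For a smooth immersion $\Phi:(\Sigma,\partial\Sigma)\to(M,N)$ with second fundamental form $\mathrm{II}$ and area measure $\nu$, set
$$E_\sigma(\Phi)=\operatorname{area}(\Phi)+\sigma\operatorname{length}(\Phi|_{\partial\Sigma})+\sigma^4\int_\Sigma|\mathrm{II}|^4\,d\nu .$$
A $W^{2,4}$ section $w$ of $\Phi^*TM$ is *admissible* if it is tangent to $N$ along $\partial\Sigma$. The immersion is *$\sigma^5$-critical* if, for all admissible $w$,
$$|dE_\sigma(\Phi)[w]|\le\sigma^5\big(\|w\|_{L^\infty}+\|\nabla w\|_{L^\infty}+\|\nabla^2w\|_{L^4}\big),$$
with norms taken in the induced metric.

Next let $S$ be a compact Riemann surface, possibly disconnected and with boundary. Let $u\in W^{1,2}(S,M)$ be weakly conformal with $u(\partial S)\subset N$, and let $\theta\in L^\infty(S,\{1,2,\dots\})$. Write $Ju$ for the area element of $u$. These data induce the varifold $\varphi\mapsto\int_S\theta\,\varphi(u,\operatorname{im}du)\,Ju$.

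The triple $(S,u,\theta)$ is a *parametrized free boundary stationary varifold* [P, Definition 5.9] if the following holds. For every smooth $\beta\ge0$ on $S$ and almost every $\tau>0$, the set $\omega=\{\beta>\tau\}$ satisfies
$$\int_\omega\theta\,(\operatorname{div}_{\operatorname{im}du}X)(u)\,Ju=0\tag{$*$}$$
for all smooth vector fields $X$ on $M$ that vanish near $u(\partial\omega)$ and are tangent to $N$. If $\beta$ is supported in the interior of $S$, then $(*)$ must hold without the tangency restriction.

**Theorem.** *Let $\sigma_k\to0$. Let $\Phi_k$ be $\sigma_k^5$-critical immersions for $E_{\sigma_k}$, with bounded area, such that*
$$\log\frac1{\sigma_k}\Big(\sigma_k\operatorname{length}(\Phi_k|_{\partial\Sigma})+\sigma_k^4\int_\Sigma|\mathrm{II}_k|^4\,d\nu_k\Big)\to0 .$$
*Then a subsequence of the induced varifolds converges to a parametrized free boundary stationary varifold $(S,u,\theta)$. Every component $S_i$ of $S$ satisfies $\chi(S_i)\ge\chi(\Sigma)$ and $g(S_i)\le g(\Sigma)$, where $g$ is the genus.*

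*Moreover $\theta\equiv1$, and suitable reparametrizations of $\Phi_k$ converge to $u$ strongly in $W^{1,2}_{\rm loc}$ away from finitely many points of $S$.*

The first paragraph is Theorem 1.1 of [P], the main result of that paper. The separate regularity theorem [P, Theorem 1.4] is neither used nor reproved here.

### 1.2 Previous work and what is new

Rivière [R] introduced the method and proved compactness for closed surfaces. Pigati and Rivière proved regularity of the limit [PR1] and, by an induction on scales, multiplicity one [PR2]. Pigati [P] simplified Rivière's argument, extended it to the free boundary case, and observed that [PR2] still applies.

The proof in [P] is the simplest earlier proof of the theorem that I know. Recently Gaia and Li [GL] treated closed constant mean curvature surfaces. They follow the same compactness scheme and simplify the induction of [PR2].

The contribution of this paper is the proof. It differs from that of [P] as follows.

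| In [P] | Here |
|---|---|
| Separate area estimates above scale $\sigma$, below scale $\sigma$, and near the boundary | One estimate (Lemma 3) |
| Integer multiplicity from the constancy theorem and Allard's strong constancy lemma; a second blow-up for varifold convergence; a quasiconformal reparametrization | One elementary planar lemma (Lemma 6), which gives strong convergence |
| Quantization, atoms, a case analysis of conformal degenerations, neck estimates, iterated bubbling | One choice of marked points and one application of Deligne–Mumford compactness |

No theorem about varifolds is used, and multiplicity one comes out without [PR1] or [PR2].

The main new observation is that almost criticality can be tested against rough functions defined by connectivity in the domain (Lemma 2). One such function detects folds.

Several ideas are borrowed. The first variation estimate, the logarithmic monotonicity argument and the blow-up at Lebesgue points come from [R, P]; we prove what we need of them. Marking a net of points is Gromov's device for holomorphic curves [G]; see [GS] for surfaces of bounded mean curvature. The use of cyclic order in Lemma 6 was suggested by Ivanov's work on minimal fillings [I].

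### 1.3 Classical tools

Besides textbook facts, such as Besicovitch's covering theorem, the Jordan curve theorem and the degree formula, we use two results.

**Deligne–Mumford compactness.** *Let $j_k$ be complex structures on $\Sigma$, and let $P_k$ be sets of $n\ge3$ interior points. After passing to a subsequence, there exist:*

- *a compact Riemann surface $(S,j)$, possibly disconnected and with boundary, and a finite set $F\subset S$;*
- *finite disjoint unions $\Gamma_k\subset\Sigma\setminus P_k$ of interior circles, boundary circles and properly embedded arcs;*
- *diffeomorphisms $\psi_k:S\setminus F\to\Sigma\setminus(P_k\cup\Gamma_k)$ with $\psi_k^*j_k\to j$ uniformly on compact subsets of $S\setminus F$.*

*Under $\psi_k$, the surface $S$ is obtained by cutting $\Sigma$ along $\Gamma_k$ and collapsing each side of each curve to a point. The set $F$ consists of these points and the marked points.*

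See [L, Theorem 4.9] and the subsection "Deligne–Mumford theory with boundary" of [W]. For closed surfaces see [BEHWZ, §4].

**Slicing.** Suppose $u_k\rightharpoonup u$ in $W^{1,2}$ on a region foliated by compact curves. On almost every curve, $u$ is $W^{1,2}$ and some subsequence of $u_k$ converges to $u$ uniformly. This follows from the theorems of Rellich, Fubini and Fatou. We call such curves *good*. When several good curves are needed, we choose them one after another along nested subsequences.

Write $D_\rho$ for a disk of radius $\rho$ in a conformal chart, or for a half-disk if the centre is a boundary point. By Fubini and Cauchy–Schwarz, there is a good curve $\partial D_{\rho'}$ with $\rho<\rho'<2\rho$ and
$$\big(\operatorname{diam}u(\partial D_{\rho'})\big)^2\le C\int_{D_{2\rho}}|du|^2 .\tag{1}$$

## 2. First variation

In Sections 2–4 we drop the index $k$ and assume that $k$ is large. Constants $C$ depend only on $M$, $N$ and the area bound. The symbol $\varepsilon=\varepsilon_k$ denotes a sequence tending to zero. It may change from line to line, but it never depends on the sets, balls or test functions under consideration. Balls $B_s(z)$ are open balls of $\mathbb R^Q$.

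Let $\ell$ be the length measure on $\partial\Sigma$, and put
$$\lambda=\sigma^4(1+|\mathrm{II}|)^4\,\nu+\sigma\ell .$$
By hypothesis, $\lambda(\Sigma)\log(1/\sigma)\to0$. For Lipschitz $w:\Sigma\to\mathbb R^Q$ put
$$\delta(w)=\int_\Sigma\langle d\Phi,dw\rangle\,d\nu .$$

**Lemma 1.** *Let $w$ be supported in $U\subset\Sigma$.*

(a) *If $w$ is Lipschitz, then*
$$|\delta(w)|\le C\sigma^{-1}\|w\|_\infty\big(\lambda(U)+\lambda(U)^{1/4}\nu(U)^{3/4}\big).$$

(b) *If $w$ is admissible, with $|w|,|\nabla w|\le1$ and $|\nabla^2w|\le s^{-1}+|\mathrm{II}|$ for some $s\ge\sigma$, then*
$$|\delta(w)|\le C\Big(\lambda(U)+\frac\sigma s\,\lambda(U)^{3/4}\nu(U)^{1/4}+\sigma^4\Big).$$

*Proof.* (a) Integrate by parts, and use $|\Delta\Phi|\le C(1+|\mathrm{II}|)$ and Hölder's inequality.

(b) The derivative of the area in direction $w$ is $\delta(w)$. The derivative of the induced metric is $O(|\nabla w|)$. The covariant derivative of $\mathrm{II}_{ij}=\nabla_i\partial_j\Phi-\Gamma_{ij}^l\partial_l\Phi$ along the variation is
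$$\nabla^2_{ij}w+R^M(w,\partial_i\Phi)\partial_j\Phi-\dot\Gamma^l_{ij}\partial_l\Phi ,$$
and the last term is orthogonal to $\mathrm{II}$. Hence
$$|dE_\sigma(\Phi)[w]-\delta(w)|\le C\int|\nabla w|\,d\lambda+C\sigma^4\int|\mathrm{II}|^3\big(|w|+|\nabla^2w|\big)\,d\nu .$$
By Hölder's inequality, this is bounded by the first two terms in (b). Finally $\|\nabla^2w\|_{L^4}\le C/\sigma$, so $|dE_\sigma(\Phi)[w]|\le C\sigma^4$. ∎

Call a $C^2$ vector field $X$ on $M$ *allowed* on an open set $\omega\subset\Sigma$ if $X$ is tangent to $N$ or if $\omega\cap\partial\Sigma=\emptyset$. If $X$ also vanishes near $\Phi(\partial\omega)$, then $w=1_\omega\,X\circ\Phi$ is admissible, and
$$|\nabla w|\le C|\nabla X|,\qquad|\nabla^2w|\le C\big(|\nabla^2X|+|\nabla X||\mathrm{II}|\big).$$
Write $\operatorname{div}X$ for the divergence along the tangent planes of $\Phi$. Then $\delta(w)=\int_\omega\operatorname{div}X\,d\nu$, and Lemma 1(b) gives
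$$\Big|\int_\omega\operatorname{div}X\,d\nu\Big|\le\varepsilon\|X\|_{C^2}.\tag{2}$$

We also need rougher test functions. Call a real function $f$ *$K$-tame for $\Phi$* if $|f|\le K$ and
$$|f(x)-f(y)|\le K\operatorname{diam}\Phi(\gamma)\quad\text{for every path $\gamma$ from $x$ to $y$.}$$
Such a function is $K$-Lipschitz for the induced metric.

**Lemma 2.** *If $f$ is $1$-tame and vanishes on $\partial\Sigma$, then for every unit vector $e\in\mathbb R^Q$,*
$$|\delta(fe)|\le\varepsilon+C\int|f|\,d\nu .$$

*Proof.* Take a partition of unity $(\phi_i)$ on $\mathbb R^Q$, subordinate to balls $B^i$ of radius $\sigma$ with bounded overlap, such that $|\nabla^j\phi_i|\le C\sigma^{-j}$ for $j=1,2$. For each $i$ and each component $U$ of $\Phi^{-1}(B^i)$, put $\phi_U=1_U\,\phi_i\circ\Phi$. The nonzero $\phi_U$ form a finite smooth partition of unity on $\Sigma$.

Choose $x_U\in U$, taking $x_U\in\partial\Sigma$ whenever $U$ meets $\partial\Sigma$. Set
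$$\tilde f=\sum_Uf(x_U)\,\phi_U .$$
Then $\tilde f=0$ on $\partial\Sigma$. Tameness gives $|f(x_U)-f|\le2\sigma$ on $U$. Since $\sum\phi_U=1$, it follows that
$$|\tilde f-f|\le2\sigma,\qquad|d\tilde f|\le C,\qquad|\nabla^2\tilde f|\le C(\sigma^{-1}+|\mathrm{II}|).$$

Let $Y$ be the projection of $e$ onto $TM$. The field $w=\tilde f\,Y\circ\Phi$ is admissible, so Lemma 1(b) with $s=\sigma$ gives $|\delta(w)|\le\varepsilon$. Also
$$\delta(w)=\delta(\tilde fe)+\int\tilde f\operatorname{div}Y\,d\nu .$$
Finally, Lemma 1(a) gives $|\delta((f-\tilde f)e)|\le\varepsilon$. ∎

## 3. Area in balls

Fix a smooth nonincreasing function $\eta\ge0$ on $[0,\infty)$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$.

For $z\in\mathbb R^Q\setminus N$, let $Z_z(y)$ be the projection of $y-z$ onto $T_yM$. For $z\in N$, let $Z_z=\sum x^i\partial_i$ in a chart of $M$ centred at $z$ in which $N$ is a linear subspace; this field is tangent to $N$. We take these charts to be translates of finitely many fixed ones.

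For a small $r_0\in(0,1)$, both kinds of field satisfy, uniformly on $M\cap B_{r_0}(z)$,
$$Z_z=y-z+O(|y-z|^2),\qquad\nabla Z_z=\mathrm{Id}+O(|y-z|),\qquad|\nabla^2Z_z|\le C .$$
In particular we may assume that $\operatorname{div}Z_z\ge1$ there.

**Lemma 3.** *If $r_0$ is small enough, every open $\omega\subset\Sigma$ has a subset $\omega^{\rm bad}$, with*
$$\nu(\omega^{\rm bad})\le C\lambda(\omega)\log(1/\sigma),$$
*for which the following holds. Let $q\in\Phi(\omega\setminus\omega^{\rm bad})$ and $r\le r_0$, and suppose $B_r(q)\cap\Phi(\partial\omega)=\emptyset$. Then the ratio $\Theta(s)=s^{-2}\nu(\omega\cap\Phi^{-1}B_s(q))$ satisfies*
$$\Theta(s)\le C\,\Theta(r)\quad\text{for }0<s\le r,\qquad\text{and}\qquad\Theta(r)\ge1/C .$$

*Proof.* Put $\kappa=r_0/\log(1/\sigma)$. Let $\omega^{\rm bad}$ be the set of $x\in\omega$ such that
$$\lambda(\omega\cap\Phi^{-1}B)>\kappa\,\nu(\omega\cap\Phi^{-1}B)$$
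for some ball $B$ centred at $\Phi(x)$ of radius at most $1$. Besicovitch's theorem gives $\nu(\omega^{\rm bad})\le C\lambda(\omega)/\kappa$.

Let $\Theta^*=\sup_{(0,r]}\Theta$. Since $\Phi$ is a smooth immersion of a compact surface, $1\le\Theta^*<\infty$. So it suffices to prove $\Theta^*\le C\Theta(r)$.

Put $d=\operatorname{dist}(q,N)$. We claim that if $0<s\le s'\le r$, and either $s'\le d$ or $s\ge d$, then
$$\Theta(s)\le64\,\Theta(s')+Cr_0\Theta^*,\tag{3}$$
with $C$ independent of $r_0$. Using (3) at most twice, with intermediate radius $d$, gives $\Theta^*\le64^2\Theta(r)+Cr_0\Theta^*$. The lemma then follows by fixing $r_0$ small.

Inequality (3) is trivial if $s'\le8s$, so assume $s'>8s$. If $s'\le d$, let $z=q$. If $s\ge d$, let $z$ be a point of $N$ nearest to $q$. For $4s\le t\le s'/2$ put
$$X_t=\eta(|y-z|/t)\,Z_z,\qquad h(t)=t^{-2}\int_\omega\eta(|\Phi-z|/t)\,d\nu .$$
In both cases $X_t$ is tangent to $N$. It is supported in $B_t(z)\subset B_{2t}(q)\subset B_r(q)$. As $q\in\Phi(\omega\setminus\omega^{\rm bad})$, the set $U=\omega\cap\Phi^{-1}B_{2t}(q)$ satisfies
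$$\nu(U)\le4\Theta^*t^2,\qquad\lambda(U)\le4\kappa\Theta^*t^2 .$$

Since $\eta'\le0$, on $B_t(z)$ we have
$$\operatorname{div}X_t\ge2\eta+\frac{|y-z|}{t}\,\eta'-Ct ,$$
with $\eta$ and $\eta'$ evaluated at $|y-z|/t$. Therefore
$$-h'(t)\le t^{-3}\int_\omega\operatorname{div}X_t\,d\nu+C\Theta^* .$$
Now $|\nabla^jX_t|\le Ct^{1-j}$ for $j=0,1,2$. Applying Lemma 1(a) for $t\le\sigma$ and Lemma 1(b) for $t\ge\sigma$, we get
$$-h'(t)\le C\Theta^*\cdot\begin{cases}1+\kappa^{1/4}\sigma^{-1},&t\le\sigma,\\[2pt]1+\kappa t^{-1}+\kappa^{3/4}\sigma t^{-2}+\sigma^4t^{-3},&t\ge\sigma.\end{cases}$$
The integral of the last factor over $(0,r_0)$ is at most $2r_0+2\kappa^{1/4}+\sigma^2$, which is at most $3r_0$ for large $k$. Since $h(4s)\ge\Theta(s)/16$ and $h(s'/2)\le4\Theta(s')$, this proves (3). ∎

We record two consequences. First,
$$\nu(\Phi^{-1}B_s(z))\le Cs^2+\varepsilon\qquad\text{for all }z\in\mathbb R^Q,\ s>0.\tag{4}$$
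This is trivial for $s>r_0/2$. For smaller $s$, either $\Phi^{-1}B_s(z)\subset\Sigma^{\rm bad}$, or $B_s(z)\subset B_{2s}(q)$ for some $q\in\Phi(\Sigma\setminus\Sigma^{\rm bad})$. In either case Lemma 3 with $\omega=\Sigma$ and $r=r_0$ gives (4).

Second, small pieces of boundary can be ignored. Let $s\le1$. Suppose $X$ is allowed on $\omega$ and vanishes near $\Phi(\partial\omega)\setminus\bigcup_{j=1}^nB_s(z_j)$. With $B=\bigcup_jB_{2s}(z_j)$, we have
$$\Big|\int_\omega\operatorname{div}X\,d\nu\Big|\le C_n\Big(s\sup_B|X|+(s^2+\varepsilon s^{-2})\|X\|_{C^2}\Big).\tag{5}$$
To see this, apply (2) to $X'=X\prod_j\big(1-\eta(|y-z_j|/2s)\big)$. Then use (4) and the bound
$$|\nabla(X-X')|\le C_n\big(|\nabla X|+s^{-1}|X|\big)1_B .$$

## 4. Marked points

From now on $r=r_0/100$.

**Lemma 4.** *There is a set $P=P_k$ of $n\ge3$ interior points of $\Sigma$, with $n$ independent of $k$, such that every open $\omega\subset\Sigma\setminus P$ satisfies*
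$$\nu\{x\in\omega:\operatorname{dist}(\Phi(x),\Phi(\partial\omega))\ge4r\}\le\varepsilon .$$

*Proof.* Cover $M$ by finitely many balls $B_r(p_j)$. Call the components of the sets $\Phi^{-1}B_{2r}(p_j)$ *patches*. A patch $U$ with index $j$ is *heavy* if $\Phi(U\setminus U^{\rm bad})$ meets $B_r(p_j)$.

Since $\Phi(\partial U)\subset\partial B_{2r}(p_j)$, Lemma 3 shows that a heavy patch has area at least $r^2/C$. So the number of heavy patches is bounded. Mark one interior point in each, and add arbitrary points to reach a fixed number $n\ge3$.

A point that lies in no heavy patch lies in $U^{\rm bad}$ for some patch $U$. Such points have total area at most $C\lambda(\Sigma)\log(1/\sigma)\le\varepsilon$.

If instead $x\in\omega$ lies in a heavy patch $U$, then $U$ is connected and contains a marked point. Hence $U$ meets $\partial\omega$, and $\operatorname{dist}(\Phi(x),\Phi(\partial\omega))<4r$. ∎

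**Lemma 5.** *Let $\omega\subset\Sigma\setminus P$ be open and nonempty, and let $0<s\le r$.*

(a) *If $\Phi(\partial\omega)\subset B_s(z_1)\cup B_s(z_2)$ with $z_1,z_2\in M$, then $\nu(\omega)\le Cs+\varepsilon s^{-2}$.*

(b) *If $\Phi(\partial\omega)\subset B_s(z)$ with $z\in M$, and $z\in N$ in case $\omega$ meets $\partial\Sigma$, then $\nu(\omega)\le Cs^2+\varepsilon s^{-2}$.*

(c) *If $\Phi(\partial\omega)\subset B_s(z)$ with $z\in\mathbb R^Q$, and $\omega\cap\partial\Sigma=\emptyset$, then $\int_\omega(|\Phi-z|^2-s^2)_+^3\,d\nu\le\varepsilon$.*

*Proof.* By Lemma 4, outside a set of area $\varepsilon$, the map $\Phi$ sends $\omega$ into the concentric balls of radius $5r$.

(a) For $z\in M$ and $R\le25r$, consider the field $\eta(|y-z|/2R)\,Z_{z'}$. Here $z'\in N\cap B_{2R}(z)$ if this set is nonempty, and $z'=z$ otherwise. The field is tangent to $N$ and has divergence at least $1$ on $B_R(z)$.

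If $|z_1-z_2|\ge20r$, let $X$ be the sum of these fields for $z_1$ and $z_2$, with $R=5r$. Otherwise let $X$ be the field for $z_1$, with $R=25r$. In both cases
$$\nu(\omega)\le\int_\omega\operatorname{div}X\,d\nu+\varepsilon ,$$
and (5) gives the claim.

(b) Argue in the same way with $X=\eta(|y-z|/10r)\,Z_z$. This field satisfies $|X|\le Cs$ on $B_{2s}(z)$.

(c) Put $\phi(y)=(|y-z|^2-s^2)_+^3$, and let $X(y)$ be the projection of $\phi(y)(y-z)$ onto $T_yM$. Its $C^2$ norm is bounded, because $\partial\omega\neq\emptyset$ forces $\operatorname{dist}(z,M)\le r$. As $\phi$ is radially nondecreasing, $\operatorname{div}X\ge\phi$ on $B_{5r}(z)$. Now apply (2). ∎

## 5. Multiplicity one

Let $D$ be the open unit disk. Let $L:\mathbb R^2\to\mathbb R^Q$ be linear and injective, and put $E=L(D)$.

**Lemma 6.** *Let $v_i:\bar D\to\mathbb R^Q$ be smooth immersions, with area measures $m_i$. Assume that:*

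(i) *$v_i\to L$ uniformly on $\partial D$;*

(ii) *the measures $(v_i)_*m_i$ converge, against bounded continuous functions, to a finite measure $\mu$ concentrated on $E$;*

(iii) *$\int_D\langle dv_i,df_i\rangle\,dm_i\to0$ in $\mathbb R^Q$ whenever the $f_i$ vanish on $\partial D$ and are $K$-tame for $v_i$, with $K$ independent of $i$.*

*Then $\mu$ is Lebesgue measure on $E$.*

Norms and inner products on $D$ refer to the metric induced by $v_i$. The projection of $v_i$ to the plane of $E$ has degree one, so any excess area must come from sheets with the wrong orientation. We show that these carry vanishing area.

*Proof.* Choose coordinates so that $L$ maps onto $\mathbb R^2\times\{0\}$ and preserves orientation. We often drop the index $i$.

**Step 1: the tangent planes become horizontal.** Let $l\ge3$, and let $\zeta\in C_c^\infty(\mathbb R^Q\setminus L(\partial D))$ with $0\le\zeta\le1$. Applying (iii) to $f=\zeta(v)v^l$ gives
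$$\limsup_i\int\zeta(v)|dv^l|^2\,dm\le\int|y^l||\nabla\zeta|\,d\mu=0 .$$
Since $|dv^l|\le1$ and $\int(1-\zeta)\,d\mu$ can be made arbitrarily small, $\int|dv^l|^2\,dm\to0$.

Fix $R$ with $\bar E\subset B_R(0)$. Let $V$ be $v$ followed by the nearest point projection onto the closed disk of radius $R$ in $\mathbb R^2\times\{0\}$. By (ii) and what we just proved, there are open sets $G=G_i\subset D$ such that:

- $m(D\setminus G)\to0$;
- $V=(v^1,v^2)$ on $G$;
- the singular values of $dV$ tend to $1$ uniformly on $G$.

**Step 2: most points can reach the boundary inside a given cone.** Fix a unit vector $e\in\mathbb R^2$ and put
$$p(y)=|y\cdot e^\perp|-y\cdot e .$$
Then $\{p<0\}$ is the open cone of half-angle $45^\circ$ about $e$. The function $p$ is $2$-Lipschitz, and $p(y-he)=p(y)+h$.

For $x\in G$ and small $h\ge0$, let $x_h$ be the point near $x$ with $V(x_h)=V(x)+he$. Say that $x$ *escapes in direction $e$* if some path from $x$ to $\partial D$ begins along the curve $h\mapsto x_h$ and satisfies $p(V-V(x))<0$ at all positive times.

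Define on $\bar D$
$$f(x)=\inf_\gamma\ \max_\gamma\ p\big(V-V(x)\big),$$
where $\gamma$ runs over the paths in $\bar D$ from $x$ to $\partial D$. Then $0\le f\le4R$, and $f=0$ on $\partial D$. Concatenating paths shows that
$$|f(x)-f(x')|\le2\operatorname{diam}v(\gamma')$$
for every path $\gamma'$ from $x$ to $x'$. So (iii) applies to $f$.

For $x\in G$ and small $h>0$, we claim that
$$f(x_h)\ge f(x)\ \text{ if $x$ escapes},\qquad f(x_h)\ge f(x)+h\ \text{ otherwise}.\tag{6}$$
In the first case $f(x)=0$, so there is nothing to prove.

In the second case, let $\gamma$ be any path from $x_h$ to $\partial D$, and prefix to it the curve from $x$ to $x_h$. Since $x$ does not escape, $\max_\gamma p(V-V(x))\ge0$. On the prefix we have $p(V-V(x))\le0$. So the maximum over $\gamma$ is the maximum over the whole path, which is at least $f(x)$. Hence $\max_\gamma p(V-V(x_h))\ge f(x)+h$, proving (6).

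The curve $x_h$ has initial velocity $\xi=(dV)^{-1}e$. By Step 1, $\xi$ differs from the gradient of $e\cdot v$ by $o(1)$, uniformly on $G$. Also $|df|\le2$ almost everywhere. By (6) and (iii), the points of $G$ that do not escape have outer measure at most
$$\int_Gdf(\xi)\,dm=\int_D\langle d(e\cdot v),df\rangle\,dm+o(1)=o(1).$$

**Step 3: three escape routes determine the orientation.** Let $e_1,e_2,e_3$ be unit vectors at mutual angles $120^\circ$, in counterclockwise order. Fix a compact set $E'\subset E$. Suppose that $x\in G$ escapes in all three directions and that $V(x)\in E'$. We show that $dV(x)$ preserves orientation, once $i$ is large in terms of $E'$.

The three cones are disjoint, so the three escape paths meet only at $x$. Stop each at its first point $y_j$ on $\partial D$, and pass to a simple arc from $x$ to $y_j$ in its image. This arc still leaves $x$ in the direction $(dV)^{-1}e_j$.

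By (i), for large $i$ the vector $L(y_j)-V(x)$ makes an angle less than $60^\circ$ with $e_j$. Thus the points $L(y_j)$, and hence the points $y_j$, are in counterclockwise order.

By the Jordan curve theorem, three such arcs leave $x$ in the same cyclic order in which they reach $\partial D$. So the vectors $(dV)^{-1}e_j$ are in counterclockwise order, as claimed.

**Step 4: degree.** Let $\zeta\in C_c(E)$. By (i), for large $i$ the map $V$ has degree one over $\operatorname{spt}\zeta$. Therefore
$$\int_E\zeta\,dy=\int_D\zeta(V)\,dV^1\wedge dV^2 .$$
Write $dV^1\wedge dV^2=J\,m$, with $|J|\le1$. By Steps 1–3, $J\to1$ in measure on $\{V\in\operatorname{spt}\zeta\}$. So the right side tends to $\int\zeta\,d\mu$. ∎

## 6. Proof of the theorem

Apply Deligne–Mumford compactness to the complex structures induced by $\Phi_k$ and the sets $P_k$ of Lemma 4. Put $u_k=\Phi_k\circ\psi_k$. In conformal charts of $S\setminus F$ we have, locally uniformly,
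$$\psi_k^*\nu_k=Ju_k\,dx=(1+o(1))\,\tfrac12|du_k|^2\,dx .$$
Pass to a subsequence along which:

- the total areas converge;
- $u_k\rightharpoonup u$ in $W^{1,2}_{\rm loc}(S\setminus F)$;
- $\psi_k^*\nu_k$ converges weakly to a finite measure $\nu_\infty$ on $S\setminus F$.

Lower semicontinuity gives
$$\nu_\infty\ge\tfrac12|du|^2\,dx\ge Ju\,dx.\tag{7}$$
Points are removable for $W^{1,2}$, so $u\in W^{1,2}(S,M)$. Compactness of the trace gives $u(\partial S)\subset N$.

**Step 1: $\nu_\infty$ is absolutely continuous.** Consider a small disk or half-disk $D_{2\rho}$ in $S\setminus F$, and choose $\rho'$ as in (1). Let $z$ be a point of the curve $u(\partial D_{\rho'})$. For a half-disk take an endpoint, so that $z\in N$. Apply Lemma 5(b) to $\psi_k(D_{\rho'})$ and let $k\to\infty$. This gives
$$\nu_\infty(D_\rho)\le C\int_{D_{2\rho}}|du|^2 .$$

Now take a compact Lebesgue null set in a chart, contained either in the interior or in $\partial S$. Cover it by such sets $D_\rho$, with doubles of bounded overlap. Summing and letting $\rho\to0$ shows that it is $\nu_\infty$-null. Thus $\nu_\infty=a\,dx$ in charts, for an integrable function $a$.

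**Step 2: $a=Ju$ almost everywhere.** Centre a chart at an interior point that is a Lebesgue point of $a$ and an $L^2$ Lebesgue point of $du$. Put $L=du(0)$. By Poincaré's inequality and slicing, there are good circles $\partial D_{\rho_i}$ with $\rho_i\to0$, and points $c_i\in\mathbb R^Q$, such that
$$|u-c_i-L|=o(\rho_i)\quad\text{on }\partial D_{\rho_i}.$$
Choose $k=k(i)$ so that $\varepsilon_k\le\rho_i^9$ in all the estimates above, and so that the immersions
$$v_i(x)=\rho_i^{-1}\big(u_k(\rho_ix)-c_i\big),\qquad x\in\bar D,$$
converge to $L$ uniformly on $\partial D$ and have areas $m_i(D)\to\pi a(0)$.

Let $B_s(z)$ be any ball containing $L(\bar D)$. After rescaling, Lemma 5(c) gives, for large $i$,
$$\int_D(|v_i-z|^2-s^2)_+^3\,dm_i\le\rho_i^{-8}\varepsilon_k\to0 .$$
So the measures $(v_i)_*m_i$ are tight, and a subsequence converges to a measure $\mu$ of mass $\pi a(0)$. This measure is supported in the intersection of the closures of all such balls, which is the convex set $L(\bar D)$.

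By (4), $\mu(B_s(z))\le Cs^2$ for every ball. Hence $\mu$ vanishes on the curve $L(\partial D)$. If $L$ has rank less than two, this curve is all of $L(\bar D)$, so $a(0)=0=Ju(0)$.

If $L$ has rank two, we have verified (i) and (ii) of Lemma 6. To verify (iii), let $f_i$ be as there. Transplant $\rho_if_i(\cdot/\rho_i)$ to $\Sigma$ by $\psi_k$, and extend it by zero. The result is $2K$-tame for $\Phi_k$, is bounded by $K\rho_i$, and vanishes on $\partial\Sigma$. Lemma 2 gives
$$\Big|\int_D\langle dv_i,df_i\rangle\,dm_i\Big|\le CK\big(\rho_i^{-2}\varepsilon_k+\rho_i\,m_i(D)\big)\to0 .$$
Lemma 6 now yields $\pi a(0)=\operatorname{area}L(D)=\pi Ju(0)$.

Thus both inequalities in (7) are equalities. The second says that $u$ is weakly conformal. The first says that $u_k\to u$ strongly in $W^{1,2}_{\rm loc}(S\setminus F)$. Consequently
$$\int_A\varphi(u_k,\operatorname{im}du_k)\,Ju_k\to\int_A\varphi(u,\operatorname{im}du)\,Ju\tag{8}$$
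for every continuous $\varphi$ and every Borel set $A\Subset S\setminus F$. Indeed, the integrand is a continuous function of $(u,du)$ bounded by a multiple of $|du|^2$.

**Step 3: no area is lost.** Let $0<s\le r$. By (1), each $q\in F$ is the centre of an arbitrarily small disk or half-disk $\Delta_q$ with good boundary, such that $u(\partial\Delta_q)\subset B_s(z_q)$ for some $z_q\in M$. Put $S'=S\setminus\bigcup_q\Delta_q$.

The open set $\Sigma\setminus(\psi_k(S')\cup P_k)$ has at most $|F|$ components: one for each curve of $\Gamma_k$ and one for each marked point. The boundary of a component consists of one or two of the curves $\psi_k(\partial\Delta_q)$, or of one such curve and a marked point.

Lemma 5(a) therefore applies to each component, along a subsequence. Hence
$$\lim_k\operatorname{area}(\Phi_k)\le\int_SJu+C|F|s .$$
Let $s\to0$. Together with (8), this shows that the varifolds of $\Phi_k$ converge to the varifold of $(S,u,1)$.

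**Step 4: stationarity.** Let $\beta\ge0$ be smooth on $S$. By Sard's theorem and slicing, for almost every $\tau>0$ the set $\omega=\{\beta>\tau\}$ has a good boundary disjoint from $F$. Let $X$ be as in $(*)$.

Choose $\Delta_q\Subset\omega$ as in Step 3 for $q\in F\cap\omega$, and put $\omega'=\omega\setminus\bigcup_q\bar\Delta_q$. The field $X$ is allowed on $\psi_k(\omega')$, since that set misses $\partial\Sigma$ when $\beta$ is supported in the interior. Along a subsequence, $X$ vanishes near $u_k(\partial\omega)$, and $u_k(\partial\Delta_q)\subset B_s(z_q)$. By (5) and (8),
$$\Big|\int_{\omega'}(\operatorname{div}_{\operatorname{im}du}X)(u)\,Ju\Big|\le C_{|F|}\,s\,\|X\|_{C^2}.$$
Letting $s$ and the radii of the $\Delta_q$ tend to zero proves $(*)$.

**Step 5: topology.** Each $S_i\setminus F$ embeds in $\Sigma$, so $g(S_i)\le g(\Sigma)$.

For the Euler characteristic, cut and collapse the curves of $\Gamma_k$ one at a time. An interior circle raises the total Euler characteristic by $2$. An arc or a boundary circle raises it by $1$.

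Suppose a step splits a component $T$ into $T'$ and $T''$. For a circle, $\chi(T')=\chi(T)+2-\chi(T'')\ge\chi(T)$. For an arc, $T''$ has boundary, so $\chi(T')=\chi(T)+1-\chi(T'')\ge\chi(T)$. Thus at every stage each component has Euler characteristic at least $\chi(\Sigma)$. This completes the proof. ∎
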